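\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rate}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}
\title{Optimal Gaussian bounds and Varadhan's formula for higher order Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=H_0+V$, where $H_0$ is elliptic of order $2m\ge4$ on $\R^n$ with uniformly continuous coefficients and $V$ lies in the Kato class $K_{2m}(\R^n)$. In every dimension, and with no convexity assumption on the symbol, we prove a Gaussian bound for the heat kernel in terms of a function $\delta(x,y)$ built from the complex zeros of the symbol. For H\"older coefficients the exponent is optimal: Varadhan's formula holds with $\delta$ for a generic Schwartz potential. For smooth strongly convex symbols it holds for every Kato potential. Unlike in the second order case, $\delta$ can violate the triangle inequality, and an arbitrarily small smooth potential can change the exponential rate.
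\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $m\ge2$ be an integer and $D=-i\nabla$. Consider the higher order heat equation
\begin{equation}
\partial_tu+Hu=0,\qquad H=H_0+V,\qquad H_0=\sum_{|\alpha|=|\beta|=m}D^\alpha a_{\alpha\beta}(x)D^\beta,
\end{equation}
on $(0,\infty)\times\R^n$. Unless stated otherwise, the coefficients $a_{\alpha\beta}=a_{\beta\alpha}$ are real, bounded and uniformly continuous, and
$$
A(x,\xi):=\sum a_{\alpha\beta}(x)\xi^{\alpha+\beta}\ge c|\xi|^{2m},\qquad x,\xi\in\R^n .
$$
The real potential $V$ is in the Kato class $K_{2m}(\R^n)$. For $n<2m$ this means that $\sup_x\int_{|x-y|<1}|V(y)|dy<\infty$, and for $n\ge2m$ that
$$
\lim_{r\to0}\sup_x\int_{|x-y|<r}\omega(x-y)|V(y)|dy=0,
$$
where $\omega(x)=|x|^{2m-n}$ if $n>2m$ and $\omega(x)=\log(1/|x|)$ if $n=2m$. By \cite[Theorem 4.2]{ZY}, for every $\eps>0$,
\begin{equation}\label{form}
\int|V||u|^2dx\le\eps\|\nabla^mu\|^2+C_\eps\|u\|^2 .
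\end{equation}
Here and below $\|\cdot\|$ is the norm, or the operator norm, on $L^2$. Together with G\aa rding's inequality, \eqref{form} defines $H$ as a self-adjoint operator bounded from below. We denote the kernel of $e^{-tH}$ by $K(t,x,y)$.

For second order operators, the best exponent in the Gaussian bound is given by Varadhan's formula $\lim_{t\to0}t\log K(t,x,y)=-d(x,y)^2/4$, where $d$ is the Riemannian distance \cite{Var,Nor}. For $m\ge2$, Gaussian bounds with unspecified constants are known in many situations \cite{Dav,AQ,DDY,CLYZ}, but the best exponent has been found only for special symbols. Our aim is to find it for every symbol.

For $\mu\in\mathbb C\setminus[0,\infty)$, let $\Omega_\mu(x)$ be the connected component of the origin in
$$
\{\eta\in\R^n:\ A(x,\xi+i\eta)\ne\mu\ \text{ for all }\xi\in\R^n\}.
$$
It is the open unit ball of a norm (Lemma \ref{geom}). Put
$$
L_\mu(x,v)=\sup_{\eta\in\Omega_\mu(x)}\eta\cdot v,\qquad d_\mu(x,y)=\inf_\gamma\int L_\mu(\gamma,\dot\gamma)\,ds,
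$$
where $\gamma$ runs over Lipschitz paths from $x$ to $y$, and define
\begin{equation}\label{delta}
\delta(x,y)=\min_{\tau\in\R}d_{-1+i\tau}(x,y),\qquad q=\frac{2m}{2m-1},\qquad c_m=(2m-1)(2m)^{-q}.
\end{equation}
For $m=1$ these definitions would give $\delta=d$, $q=2$ and $c_1=1/4$.

\begin{theorem}\label{T1}
Let $V\in K_{2m}(\R^n)$. Then $K(t,\cdot,\cdot)$ is continuous, and for each $\eps\in(0,c_m)$ there is $C$ such that
\begin{equation}\label{upper}
|K(t,x,y)|\le Ct^{-\frac n{2m}}\exp\Big\{-(c_m-\eps)\frac{\delta(x,y)^q}{t^{q-1}}+Ct\Big\},\quad t>0,\ x,y\in\R^n.
\end{equation}
\end{theorem}

For nonempty sets $E,F$ write $\delta(E,F)=\inf_{E\times F}\delta$ and
$$
\Rate(E,F)=\limsup_{t\to0}\,t^{q-1}\log\|1_Ee^{-tH}1_F\|.
$$
We say that \emph{Varadhan's formula holds for $H$} if
\begin{equation}\label{var}
\Rate(E,F)=-c_m\delta(E,F)^q\quad\text{for all nonempty open }E,F\subset\R^n .
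\end{equation}
This is the analogue of the integrated second order formula of \cite{HR}. By Lemma \ref{point}, it implies that
\begin{equation}\label{varpt}
\limsup_{t\to0}\,t^{q-1}\log|K(t,x,y)|=-c_m\delta(x,y)^q
\end{equation}
on a dense $G_\delta$ set of pairs $(x,y)$.

\begin{theorem}\label{T2}
Suppose that the $a_{\alpha\beta}$ are uniformly H\"older continuous. Then Varadhan's formula holds for $H_0+V$ for all $V$ in a dense $G_\delta$ subset of the real Schwartz space $\mathcal S(\R^n)$.
\end{theorem}

Thus, for each such $H_0$, the function $\delta$ is the largest continuous function for which Theorem \ref{T1} is true. The table lists the closest earlier results.

\begin{center}\footnotesize
\begin{tabular}{|l|l|l|}\hline
Evgrafov, Postnikov \cite{EP}&constant, strongly convex&asymptotics\\\hline
Tintarev \cite{Tin}&smooth, strongly convex&asymptotics, $x$ near $y$\\\hline
Barbatis, Davies \cite{BD,Bar98,Bar01}&strongly convex, $2m>n$&upper bounds\\\hline
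Huang, Wang, Zheng, Duan \cite{HWZD}&$|\xi|^{2m}$, Kato potentials&upper bound\\\hline
Barbatis \cite{Bar17}&strongly convex, Kato potentials&upper bound\\\hline
Barbatis, Branikas \cite{BB}&a family with $m=n=2$&upper bound, asymptotics\\
&&in special directions\\\hline
\end{tabular}
\end{center}

These results involve the Finsler distance $d_A$, which is the length distance of $L_A(x,v)=\max\{\eta\cdot v:A(x,\eta)\le1\}$, and the constants
$$
\theta=\frac{\pi}{4m-2},\qquad b_m=(\sin\theta)^{1-2m},\qquad\varsigma_m=c_m\sin\theta .
$$
Strongly convex symbols, among them $|\xi|^{2m}$, satisfy
\begin{equation}\label{EP}
\Re A(x,\xi+i\eta)\ge-b_mA(x,\eta),\qquad x,\xi,\eta\in\R^n,
\end{equation}
see \cite{EP,BD,Bar01}. This inequality marks exactly where the classical exponent is correct, and under it no genericity is needed.

\begin{theorem}\label{T3}
\emph{(i)} One has $c_m\delta^q\le\varsigma_md_A^q$. Equality holds for all $x,y$ if and only if \eqref{EP} holds.

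\emph{(ii)} If \eqref{EP} holds and the $a_{\alpha\beta}$ are smooth, then Varadhan's formula holds for $H_0+V$ for every $V\in K_{2m}(\R^n)$.
\end{theorem}

In particular, the constant $\varsigma_m$ in the bound of \cite{HWZD} for $(-\Delta)^m+V$ is optimal for each individual Kato potential. Without \eqref{EP}, or without continuity, the second order picture breaks down.

\begin{theorem}\label{T4}
Let $m=n=2$.

\emph{(i)} For $H_0=\partial_1^4-\partial_1^2\partial_2^2+\partial_2^4$, Varadhan's formula fails when $V=0$. Hence there are balls $E,F$ for which arbitrarily small Schwartz potentials change $\Rate(E,F)$.

\emph{(ii)} There is an $H_0$ with smooth coefficients for which $\delta$ violates the triangle inequality.

\emph{(iii)} There is a coercive $H_0$ with bounded measurable coefficients and symbol $A(x,\xi)\equiv|\xi|^4$ for which \eqref{upper} fails.
\end{theorem}

We add some comments on the methods and the scope.

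\textbf{(1).} Davies' method \cite{Dav}, on which the upper bounds in the table rest, conjugates the semigroup by $e^{\lambda\phi}$. The resulting exponent $\sup_\phi|\phi(x)-\phi(y)|$ always satisfies the triangle inequality, so by Theorem \ref{T4}(ii) it is not optimal in general. In Section \ref{s2} we conjugate the resolvent instead, as in Agmon's estimates \cite{Ag}, and let the weight depend on the spectral parameter. For the role of complex zeros of the symbol in decay estimates, see also \cite{HS}.

\textbf{(2).} The main difficulty is the lower bound, because $K$ changes sign and there is no chaining argument based on positivity. In Section \ref{s3} we show that a tiny bump added to the potential doubles a weighted maximum of the resolvent, unless that maximum is already attained near the target point. After $O(k)$ bumps at frequency $k$, the solution has reached the target with the predicted size.

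\textbf{(3).} Section \ref{s4} proves Theorem \ref{T3}. It uses the Phragm\'en--Lindel\"of principle, in the spirit of \cite{CS}, to carry excess decay to the vicinity of the spectrum, where it contradicts the propagation of a Gaussian beam \cite{Ral}. Section \ref{s5} proves Theorem \ref{T4}. Its part (iii) shows that some loss for discontinuous coefficients, like the one in \cite{Bar01}, is unavoidable.

\textbf{(4).} We do not prove \eqref{varpt} for every pair $(x,y)$. For coefficients that are merely uniformly continuous we prove no lower bound.

\section{Gaussian upper bounds for a general symbol}\label{s2}
We write $W^s$ for the $L^2$ Sobolev space, $B_r=B(0,r)$ and $G(\nu)=(H-\nu)^{-1}$. The letter $\Sigma$ denotes a compact subset of $\{\mu\ne0:\Re\mu\le0\}$, and $p_\mu(x,\cdot)$ is the Minkowski functional of $\Omega_\mu(x)$. We shall often use
\begin{equation}\label{leg}
\sup_{\lambda>0}\,(r\lambda-t\lambda^{2m})=c_mr^qt^{1-q},\qquad r\ge0,\ t>0.
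\end{equation}

\begin{lemma}\label{geom}
The following hold uniformly for $x\in\R^n$ and $\mu\in\Sigma$.

\emph{(a)} $p_\mu(x,\cdot)$ and $L_\mu(x,\cdot)$ are dual norms comparable to $|\cdot|$. On the unit sphere they are uniformly continuous in $(x,\mu)$.

\emph{(b)} If $\eta\in\partial\Omega_\mu(x)$, then $A(x,\xi+i\eta)=\mu$ for some $\xi\in\R^n$ with $|\xi|\le C$.

\emph{(c)} If $p_\mu(x,\eta)\le1-\eps$, then $|A(x,\xi+i\eta)-\mu|\ge c_\eps(1+|\xi|)^{2m}$ for all $\xi\in\R^n$.
\end{lemma}
\begin{proof}
Let $A$ range over the closure of $\{A(x,\cdot)\}$, which is a compact set of elliptic polynomials. Let $\Omega$ and $p$ correspond to $(A,\mu)$. We have $|A(\xi+i\eta)|\ge c|\xi|^{2m}$ for $|\xi|\ge C|\eta|$. Hence $\Omega$ is open, and each of its boundary points is the imaginary part of a zero of $A-\mu$.

Since $A$ is even, $\Omega$ is symmetric. By Bochner's tube theorem, $(A-\mu)^{-1}$ extends holomorphically to the tube over the convex hull of $\Omega$. So $A-\mu$ has no zero there, and $\Omega$ is convex. If $\eta\ne0$ and $z^{2m}A(\eta)=\mu$, then $(\Im z)\eta\notin\Omega$. Thus $\Omega$ is bounded and $p$ is a norm.

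Let $(A_j,\mu_j)\to(A,\mu)$. A compact convex subset of $\Omega$ containing $0$ lies in $\Omega_j$ for large $j$. Hence $\limsup p_j\le p$, and the $p_j$ are uniformly Lipschitz. Given $\eta\in\partial\Omega$, take a zero $\zeta$ of $A-\mu$ with $\Im\zeta=\eta$. Hurwitz's theorem in the variable $\zeta_1$ gives zeros $\zeta^j\to\zeta$ of $A_j-\mu_j$. As $p_j(\Im\zeta^j)\ge1$, we get $\liminf p_j(\eta)\ge1$. So $p$ depends continuously on $(A,\mu)$, and (a)--(c) follow by compactness.
\end{proof}

By homogeneity and Lemma \ref{geom}, for $\Re\mu\le0$, $\mu\ne0$ and $k>0$,
\begin{equation}\label{hom}
d_{k^{2m}\mu}=k\,d_\mu,\qquad d_\mu(x,y)\asymp|\mu|^{\frac1{2m}}|x-y|.
\end{equation}
Also, $d_\mu$ is continuous in $\mu$, and uniformly for $z\in\R^n$, $\mu\in\Sigma$,
\begin{equation}\label{loc}
d_\mu(z,z+w)=(1+o(1))L_\mu(z,w),\qquad w\to0.
\end{equation}
It follows that the minimum in \eqref{delta} is attained with $|\tau|\le C$, and that $\delta$ is Lipschitz in each variable.

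For $z\in\R^n$ and $k\ge1$, the substitution $x=z+w/k$ turns $k^{-2m}H$ into
$$
P_z=\sum D^\alpha a_{\alpha\beta}(z+w/k)D^\beta+k^{-2m}V(z+w/k).
$$
By \eqref{form}, the last term tends to $0$ in norm from $W^m$ to $W^{-m}$ as $k\to\infty$.

\begin{lemma}\label{wt}
Let $0<\eps<1$. There are $C$ and $k_0$ with the following property. Suppose that $\mu\in\Sigma$, $k\ge k_0$, and that $\psi$ is a bounded real Lipschitz function with $p_\mu(x,\nabla\psi(x))\le1-\eps$ a.e. Then $u=k^{2m}G(k^{2m}\mu)f$ satisfies
$$
\sum_{|\alpha|\le m}k^{-|\alpha|}\|e^{k\psi}D^\alpha u\|\le C\|e^{k\psi}f\|,\qquad f\in L^2.
$$
The constants are uniform when $V$ ranges over a bounded subset of $L^\infty$.
\end{lemma}
\begin{proof}
For large $k$, the point $k^{2m}\mu$ is in the resolvent set.

\textbf{Step 1.} Smoothing the weight. Fix a large $R$, and let $\phi$ be the convolution of $k\psi(\cdot/k)$ with a nonnegative mollifier of scale $R$. Then
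$$
|\phi-k\psi(\cdot/k)|\le CR,\qquad|\nabla^j\phi|\le C_jR^{1-j}\quad(j\ge1).
$$
By convexity and Lemma \ref{geom}(a), $p_\mu(w/k,\nabla\phi(w))\le1-\eps/2$ for large $k$. Put $T=e^\phi(P_0-\mu)e^{-\phi}$, acting from $W^m$ to $W^{-m}$. It is obtained from $P_0-\mu$ by replacing $D$ with $D+i\nabla\phi$.

\textbf{Step 2.} Freezing the coefficients. Choose smooth $\chi_j$ with $\sum\chi_j^2=1$ and $|D^\alpha\chi_j|\le CR^{-|\alpha|/2}$, supported in balls $B^j=B(w_j,\sqrt R)$ of bounded overlap. Let
$$
T_j=A\big(w_j/k,D+i\nabla\phi(w_j)\big)-\mu .
$$
For $U\in W^m$, Lemma \ref{geom}(c) gives $\|\chi_jU\|_{W^m}\le C_\eps\|T_j\chi_jU\|_{W^{-m}}$.

On $B^j$ the gradient of $\phi$ oscillates by $O(R^{-1/2})$, and the higher derivatives of $\phi$ are $O(R^{-1})$. The coefficients oscillate by $o(1)$ as $k\to\infty$. The potential has norm $o(1)$ and commutes with $\chi_j$. Therefore
$$
\|(T_j\chi_j-\chi_jT)U\|_{W^{-m}}\le\big(CR^{-1/2}+o(1)\big)\|U\|_{W^m(B^j)} .
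$$
Summing squares, we obtain, whenever $TU\in L^2$,
$$
\|U\|_{W^m}\le C_\eps\|TU\|+C_\eps\big(CR^{-1/2}+o(1)\big)\|U\|_{W^m}.
$$
Take $R$ and then $k_0$ so large that the last term is absorbed. The lemma follows with $U=e^\phi u(\cdot/k)$, which is in $W^m$ because $\phi$ is bounded.
\end{proof}

\begin{prop}\label{sets}
Let $0<\eps<1$. There are $C$ and $k_0$ such that, for all nonempty measurable $E,F$, all $\lambda\ge k_0$ and all $t\ge\lambda^{-2m}$,
$$
\|1_Ee^{-tH}1_F\|\le C\exp\{t\lambda^{2m}-(1-\eps)\lambda\,\delta(E,F)\}.
$$
In particular $\Rate(E,F)\le-c_m\delta(E,F)^q$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the left half of the unit circle, and let $\nu=k^{2m}\mu$ with $\mu\in\Sigma$. By \eqref{loc}, the function $\psi=(1-\eps)\min\{d_\mu(\cdot,F),d_\mu(E,F)\}$ is admissible in Lemma \ref{wt}. Applying that lemma twice gives
$$
\|1_EG(\nu)^21_F\|\le C|\nu|^{-2}e^{-(1-\eps)d_\nu(E,F)} .
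$$
On the line $\Re\nu=-\lambda^{2m}$ we have $d_\nu\ge\lambda\delta$, by \eqref{delta} and \eqref{hom}. Inserting this in the Laplace inversion formula
$$
te^{-tH}=\frac1{2\pi}\int_\R e^{-t\nu}G(\nu)^2\,d\tau,\qquad\nu=-\lambda^{2m}+i\tau,
$$
proves the estimate. The last assertion follows from \eqref{leg}.
\end{proof}

\noindent\textbf{\emph{The proof of Theorem \ref{T1}.}}
Let $\lambda$ be large, $s=\lambda^{-2m}$ and $t\ge3s$. By Proposition \ref{rough}, $K(s,\cdot,\cdot)$ is continuous and
$$
|K(s,x,y)|\le C\lambda^ne^{-N\lambda|x-y|},
$$
where $N-1$ is a Lipschitz constant for $\delta$. The factorization $e^{-tH}=e^{-sH}e^{-(t-2s)H}e^{-sH}$ shows that $K(t,\cdot,\cdot)$ is continuous. Tiling $\R^n$ by cubes of side $1/\lambda$, it also gives
$$
|K(t,x,y)|\le\sum_{Q,Q'}\|K(s,x,\cdot)\|_{L^2(Q)}\,\|1_Qe^{-(t-2s)H}1_{Q'}\|\,\|K(s,\cdot,y)\|_{L^2(Q')}.
$$
We use Proposition \ref{sets} and
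$$
\delta(Q,Q')\ge\delta(x,y)-(N-1)\big(\operatorname{dist}(x,Q)+\operatorname{dist}(y,Q')\big)-C/\lambda .
$$
After increasing $k_0$, this yields, for $\lambda\ge\max\{k_0,(3/t)^{1/2m}\}$,
\begin{align*}
|K(t,x,y)|&\le C\lambda^n\exp\{t\lambda^{2m}-(1-\eps)\lambda\delta(x,y)\}\\
&\le C't^{-\frac n{2m}}\exp\{(1+\eps)t\lambda^{2m}-(1-\eps)\lambda\delta(x,y)\}.
\end{align*}
Let $\lambda_*\ge0$ minimize the last exponent, and take $\lambda=\max\{\lambda_*,k_0,(3/t)^{1/2m}\}$. Then $\lambda\ge\lambda_*$ and $t\lambda^{2m}\le t\lambda_*^{2m}+k_0^{2m}t+3$. By \eqref{leg} we obtain \eqref{upper}, after renaming $\eps$. \qed

\begin{lemma}\label{point}
If \eqref{var} holds, then \eqref{varpt} holds on a dense $G_\delta$ set.
\end{lemma}
\begin{proof}
Let $\mathcal O_j$ be the set of $(x,y)$ such that, for some $t<1/j$,
$$
t^{q-1}\log|K(t,x,y)|>-c_m\delta(x,y)^q-1/j .
$$
It is open. If it missed a product $E\times F$ of balls, then $\Rate(E,F)\le-c_m\delta(E,F)^q-1/j$, contrary to \eqref{var}. So it is dense. By Theorem \ref{T1}, \eqref{varpt} holds on $\bigcap_j\mathcal O_j$.
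\end{proof}

\section{Varadhan's formula for generic potentials}\label{s3}
Our first lemma reduces lower bounds for the semigroup to lower bounds for the resolvent. It needs only the standing assumptions.

\begin{lemma}\label{lap}
If $r>0$ and $\Rate(E,F)<-c_mr^q$, then $\|1_EG(\nu)1_F\|\le Ce^{-rk}$ whenever $\Re\nu=-k^{2m}$ and $k$ is large.
\end{lemma}
\begin{proof}
Since $H$ is bounded from below, the hypothesis and \eqref{leg} give, for all $t>0$ and $k>1$,
$$
\|1_Ee^{-tH}1_F\|\le Ce^{Ct}\exp(-c_mr^qt^{1-q})\le C\exp\{Ct+t(k-1)^{2m}-r(k-1)\}.
$$
Insert this in $G(\nu)=\int_0^\infty e^{t\nu}e^{-tH}dt$.
\end{proof}

In the rest of this section the coefficients are H\"older continuous with exponent $\vartheta\in(0,1]$, and $\mu=-1+i\tau$ is fixed. Since $V$ will vary, we write $G_V$ and $P_{z,V}$. We need a weight which, at each point away from the target, decreases slightly faster than $\Omega_\mu$ allows.

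\begin{lemma}\label{psi}
Let $y\in\R^n$ and $\eps,r_0>0$. There are a constant $C$ and a Lipschitz function $\psi$, tending to infinity at infinity, with $0\le\psi\le(1+2\eps)d_\mu(\cdot,y)$ and the following property. For each $z$ with $|z-y|\ge r_0$ there are $\eta\in\partial\Omega_\mu(z)$ and $s\ge1+\eps$ such that
\begin{equation}\label{semi}
\psi(z+w)\le\psi(z)-s\,\eta\cdot w+C|w|^2,\qquad w\in\R^n.
\end{equation}
\end{lemma}
\begin{proof}
For small $r>0$ put
$$
\psi_0(z)=\min_{z'}\Big\{d_\mu(z',y)+\frac{|z-z'|^2}{2r}\Big\}.
$$
This function is Lipschitz and nonnegative, and $d_\mu(\cdot,y)-Cr\le\psi_0\le d_\mu(\cdot,y)$. A minimizer $z'$ satisfies $|z-z'|\le Cr$, so $z'\ne y$ if $|z-y|\ge r_0$ and $r$ is small. With $\eta'=(z'-z)/r$ we have
$$
\psi_0(z+w)\le\psi_0(z)-\eta'\cdot w+|w|^2/(2r).
$$
Let $z'+w$ lie on a $d_\mu$-shortest path from $z'$ to $y$. The minimality of $z'$ gives
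$$
d_\mu(z',z'+w)=d_\mu(z',y)-d_\mu(z'+w,y)\le\eta'\cdot w+|w|^2/(2r).
$$
Letting $w\to0$ and using \eqref{loc}, we find $p_\mu(z',\eta')\ge1$. By Lemma \ref{geom}(a), $s:=(1+2\eps)p_\mu(z,\eta')\ge1+\eps$ if $r$ is small. Take $\psi=(1+2\eps)\psi_0$ and $\eta=\eta'/p_\mu(z,\eta')$.
\end{proof}

Next we show that a source which excites a complex zero of the symbol is felt, with the predicted strength, at a distance of $\log k$ wavelengths.

\begin{lemma}\label{step}
There is $c_*>0$, depending only on $A$ and $\mu$, with the following property. Let $M_0,M_1,\eps_0>0$, let $k$ be large in terms of these numbers, and put $R=M_1\log k$. Suppose that $\|V\|_\infty\le M_0$ and that $A(z,\zeta)=\mu$, where $\eta=\Im\zeta\in\partial\Omega_\mu(z)$. Let $g$ be supported in $\overline{B_1}$ with
$$
\|g\|\le1,\qquad\Big|\int g(w)e^{-i\zeta\cdot w}dw\Big|\ge\eps_0,
$$
and let $v=(P_{z,V}-\mu)^{-1}g$. Then there is $w_*$ with $|w_*|\le R$ such that
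$$
\eta\cdot w_*\ge c_*R,\qquad\|v\|_{L^2(B(w_*,1))}\ge R^{-n-1}e^{-\eta\cdot w_*}.
$$
\end{lemma}
\begin{proof}
Write $L=L_\mu(z,\cdot)$, so that $\eta\cdot w\le L(w)\le C_0|w|$. Fix $0<\gamma\le1/2$ with $C_0\gamma M_1\le\vartheta/2$. Lemma \ref{wt} with the weight $(1-\gamma/2)\min\{d_\mu(z,\cdot),1\}$, together with \eqref{loc}, gives for large $k$
\begin{equation}\label{vup}
\sum_{|\alpha|\le m}\|e^{(1-\gamma)L}D^\alpha v\|_{L^2(B_{2R})}\le C_\gamma .
\end{equation}
In particular $\|e^{\eta\cdot w}D^\alpha v\|_{L^2(B_R)}\le C_\gamma k^{\vartheta/2}$ for $|\alpha|\le m$.

Take $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and integrate the equation for $v$ against $\varphi(w)=\chi(w/R)e^{-i\zeta\cdot w}$. Note that $\zeta$ is bounded and $|D^\alpha\varphi|\le Ce^{\eta\cdot w}$. If we replace $a_{\alpha\beta}(z+w/k)$ by $a_{\alpha\beta}(z)$ and drop the potential, the error is at most
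$$
C\big((R/k)^\vartheta+M_0k^{-2m}\big)R^{n/2}C_\gamma k^{\vartheta/2}=o(1).
$$
Hence
$$
\int ge^{-i\zeta\cdot w}dw=\int v\,\big(A(z,-D)-\mu\big)\varphi\,dw+o(1).
$$
Since $A(z,\zeta)=\mu$, the function $(A(z,-D)-\mu)\varphi$ is supported in the annulus $R/2\le|w|\le R$, and it is $O(e^{\eta\cdot w})$. Thus the integral of $|v|e^{\eta\cdot w}$ over this annulus is at least $c\eps_0$.

Cover the annulus by $O(R^n)$ unit balls centred in it. One of the centres $w_*$ satisfies the second inequality of the lemma. Comparing that inequality with \eqref{vup} gives
$$
\eta\cdot w_*\ge\tfrac12L(w_*)-(n+1)\log R-C'_\gamma .
$$
As $|w_*|\ge R/2$, this is at least $c_*R$ for large $k$.
\end{proof}

\begin{prop}\label{dense}
Let $F\ni x$ and $E\ni y$ be open, let $\eps>0$, and let $\mathcal U$ be a neighbourhood of $V_0$ in $\mathcal S(\R^n)$. There is $c>0$ such that for every large $k$ some $V\in\mathcal U$ satisfies
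$$
\|1_EG_V(k^{2m}\mu)1_F\|\ge ck^{-2m}e^{-(1+2\eps)kd_\mu(x,y)} .
$$
\end{prop}
\begin{proof}
Choose $r_0$ with $B(y,2r_0)\subset E$, and take $\psi$ from Lemma \ref{psi}. We consider only potentials with $\|V\|_\infty\le M_0:=\|V_0\|_\infty+2$. All constants are independent of such $V$ and of $k$, which is large.

\textbf{Step 1.} A weighted maximum. Fix $0\ne f_0\in C_c^\infty(B_1)$, put $f=f_0(k(\cdot-x))$, and define
$$
u_V=k^{2m}G_V(k^{2m}\mu)f,\qquad N_V(z)=\|u_V(z+\cdot/k)\|_{L^2(B_1)},
$$
$$
\Phi(V)=\max_zN_V(z)e^{-k\psi(z)}.
$$
The function $U_0=u_V(x+\cdot/k)$ solves $(P_{x,V}-\mu)U_0=f_0$. Since $\Re\mu=-1$, G\aa rding's inequality gives
$$
\Re(f_0,U_0)\ge c\|U_0\|_{W^m}^2\ge c'\|f_0\|^2_{W^{-m}}.
$$
Hence $N_V\le C$ everywhere and $N_V(x)\ge c$. It follows that
\begin{equation}\label{Phi}
ce^{-k\psi(x)}\le\Phi(V)\le C,
\end{equation}
and that every maximum point lies in the compact set $Z=\{\psi\le\psi(x)+1\}$.

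Let $z$ be a maximum point and $U=u_V(z+\cdot/k)/N_V(z)$. By maximality and the Lipschitz continuity of $\psi$, we have $\|U\|_{L^2(B_2)}\le C$. The function $(P_{z,V}-\mu)U$ vanishes on $B_2$ unless $|z-x|\le3/k$, and in that case $N_V(z)\ge c$. So it is always bounded in $L^2(B_2)$. The Caccioppoli inequality now gives
\begin{equation}\label{cpt}
\|U\|_{L^2(B_1)}=1,\qquad\|U\|_{W^m(B_1)}\le C .
\end{equation}
The functions satisfying \eqref{cpt} form a compact subset of $L^2(B_1)$, and the points $\zeta=\xi+i\eta$ of Lemma \ref{geom}(b) stay in a compact set. Therefore there are $\eps_0>0$ and a fixed finite family of real functions $\rho\in C_c^\infty(B_1)$ with $|\rho|\le1$ such that, for any such $U$ and $\zeta$, some member of the family satisfies
\begin{equation}\label{excite}
\Big|\int\rho\,Ue^{-i\zeta\cdot w}dw\Big|\ge\eps_0 .
\end{equation}

\textbf{Step 2.} Doubling the maximum. Fix $M>0$, and suppose that $\|V-V_0\|_\infty\le1$ and that a maximum point $z$ satisfies $|z-y|\ge r_0$. Take $\eta,s$ as in \eqref{semi}, a zero $\zeta$ of $A(z,\cdot)-\mu$ with $\Im\zeta=\eta$, and $\rho$ as in \eqref{excite}. We claim that
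\begin{equation}\label{dbl}
\Phi(V')\ge2\Phi(V)\qquad\text{for}\quad V'=V+k^{-M}\rho(k(\cdot-z)).
\end{equation}
By the resolvent identity,
$$
(u_V-u_{V'})(z+\cdot/k)=k^{-M-2m}N_V(z)\,v,\qquad v=(P_{z,V'}-\mu)^{-1}(\rho U).
$$
Apply Lemma \ref{step} with $M_1=(M+2m+1)/(\eps c_*)$, and put $z_*=z+w_*/k$. Then
$$
N_V(z_*)+N_{V'}(z_*)\ge k^{-M-2m}R^{-n-1}e^{-\eta\cdot w_*}N_V(z).
$$
By \eqref{semi}, $k\psi(z_*)\le k\psi(z)-s\eta\cdot w_*+CR^2/k$. Also
$$
(s-1)\eta\cdot w_*\ge\eps c_*R=(M+2m+1)\log k .
$$
Combining these three inequalities, we get
$$
\Phi(V)+\Phi(V')\ge kR^{-n-1}e^{-CR^2/k}\,\Phi(V)\ge3\Phi(V)
$$
for large $k$. This proves \eqref{dbl}.

\textbf{Step 3.} Iteration. There is an integer $j\ge0$ such that $V\in\mathcal U$ whenever $V-V_0$ is smooth, is supported within distance $1$ of $Z$, and is small enough in $C^j$. Take $M=j+2$. Starting from $V_0$, repeat Step 2 as long as it applies.

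By \eqref{Phi} and \eqref{dbl}, it can be applied at most $Ck$ times. Each bump has $C^j$ norm $O(k^{-2})$, so $\|V-V_0\|_{C^j}=O(1/k)$ throughout. Hence the process stops at some $V\in\mathcal U$ which has a maximum point $z\in B(y,r_0)$. Since $\psi\ge0$,
$$
N_V(z)\ge\Phi(V)\ge ce^{-k\psi(x)}\ge ce^{-(1+2\eps)kd_\mu(x,y)} .
$$
Finally, $f$ is supported in $F$, $B(z,1/k)\subset E$, and $\|1_Eu_V\|/\|f\|\ge N_V(z)/\|f_0\|$. The proposition follows.
\end{proof}

\noindent\textbf{\emph{The proof of Theorem \ref{T2}.}}
Let $E,F$ be balls with rational radii and rational centres $y,x$. Let $\mu=-1+i\tau$ with $\tau\ne0$ rational, let $r>d_\mu(x,y)$ be rational, and let $l\in\mathbb N$. The set of $V\in\mathcal S(\R^n)$ such that
$$
\|1_EG_V(k^{2m}\mu)1_F\|>e^{-rk}\quad\text{for some }k>l
$$
is open, and it is dense by Proposition \ref{dense}. These sets are countable in number, so their intersection is a dense $G_\delta$. Let $V$ belong to it.

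Suppose that \eqref{var} fails for some open $E,F$. By Proposition \ref{sets}, $\Rate(E,F)<-c_mr_1^q$ for some $r_1>\delta(E,F)$. By continuity, there are rational $x\in F$, $y\in E$, $\tau\ne0$ and $r$ with $d_{-1+i\tau}(x,y)<r<r_1$. The choice of $V$ gives $\|1_EG_V(k^{2m}\mu)1_F\|>e^{-rk}$ for arbitrarily large $k$. This contradicts Lemma \ref{lap}. \qed

\section{Varadhan's formula for the convex case}\label{s4}
Put $z_0=e^{i\theta}/\sin\theta$. Since $2m\theta=\pi/2+\theta$, we have
\begin{equation}\label{z0}
\Im z_0=1,\qquad z_0^{2m}=b_m\mu_0,\qquad\mu_0:=-1+i\cot\theta .
\end{equation}
Note also that $c_m\big(b_m^{-1/2m}r\big)^q=\varsigma_mr^q$.

\medskip\noindent\textbf{\emph{The proof of Theorem \ref{T3}(i).}}
If $b_mA(x,\eta)=1$, then $A(x,z_0\eta)=\mu_0$ and $\Im(z_0\eta)=\eta$. Hence $\Omega_{\mu_0}(x)\subset\{b_mA(x,\cdot)<1\}$, and so $\delta\le b_m^{-1/2m}d_A$.

If \eqref{EP} holds, the star-shaped set $\{b_mA(x,\cdot)<1\}$ is contained in $\Omega_{-1+i\tau}(x)$ for every $\tau$. So $\delta=b_m^{-1/2m}d_A$. In this case the set equals $\Omega_{\mu_0}(x)$, and therefore $A(x,\cdot)^{1/2m}$ is a norm.

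If \eqref{EP} fails, then by homogeneity there are $x,\xi,\eta$ such that $\mu=A(x,\xi+i\eta)$ has real part $-1$ and $b_mA(x,\eta)<1$. Since $\eta$ is outside the convex set $\Omega_\mu(x)$, some $v\ne0$ satisfies
$$
L_\mu(x,v)\le\eta\cdot v<b_m^{-1/2m}L_A(x,v).
$$
By \eqref{loc} and its analogue for $d_A$, we get $\delta(x,x+sv)<b_m^{-1/2m}d_A(x,x+sv)$ for small $s>0$. \qed

\medskip\noindent\textbf{\emph{The proof of Theorem \ref{T3}(ii).}}
Suppose that \eqref{var} fails for $E,F$. By Proposition \ref{sets} and part (i), there are distinct $x\in F$, $y\in E$ and numbers $T_1,T_2$ with
$$
T:=d_A(x,y)<T_1<T_2,\qquad\Rate(E,F)<-\varsigma_mT_2^q .
$$

\textbf{Step 1.} Decay near the spectrum. On the sector $\Gamma=\{\kappa:\Im\kappa\ge1,\ 0<\arg\kappa\le\theta\}$ we have $\Im\kappa^{2m}\ge c|\kappa|^{2m-1}\Im\kappa$. Hence
\begin{equation}\label{triv}
\|\kappa^{2m-1}G(\kappa^{2m})\|\le C,\qquad\kappa\in\Gamma .
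\end{equation}
On the side $\arg\kappa=\theta$, \eqref{z0} gives $\Re\kappa^{2m}=-b_m(\Im\kappa)^{2m}$. So Lemma \ref{lap} yields $\|1_EG(\kappa^{2m})1_F\|\le Ce^{-T_2\Im\kappa}$ there.

The holomorphic function $\kappa^{2m-1}e^{-iT_1\kappa}1_EG(\kappa^{2m})1_F$ is therefore bounded on both sides of $\Gamma$, and it has at most exponential growth. The opening of $\Gamma$ is less than $\pi$, so the Phragm\'en--Lindel\"of principle gives
\begin{equation}\label{PL}
\|\kappa^{2m-1}1_EG(\kappa^{2m})1_F\|\le Ce^{-T_1\Im\kappa},\qquad\kappa\in\Gamma .
\end{equation}

\textbf{Step 2.} A Gaussian beam. By the proof of (i), $p=A^{1/2m}$ is a norm in $\xi$. For $\eps>0$, the function $p_\eps=(p^2+\eps|\xi|^2)^{1/2}$ is dual to a complete smooth strongly convex Finsler metric. The Hopf--Rinow theorem joins $x$ to $y$ by a shortest geodesic, which lifts to a Hamiltonian trajectory of $p_\eps$ in $\{p_\eps=1\}$. Letting $\eps\to0$ along a subsequence, we obtain a trajectory $(x(s),\xi(s))$, $0\le s\le T$, of $p$ in $\{p=1\}$ from $x$ to $y$. It has $\xi\cdot\dot x=L_A(x,\dot x)=1$. So $x(\cdot)$ is a shortest path, and in particular an embedded arc.

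Extend the trajectory slightly, and let $\varrho$ be the distance to the extended arc. The Gaussian beam construction \cite{Ral} provides smooth complex functions $S$ and $a$ near the arc such that $S(x(s))=s$, $\Im S\asymp\varrho^2$, $a\ne0$, and, for $|\kappa|\ge1$,
\begin{equation}\label{beam}
e^{-i\kappa S}(H_0-\kappa^{2m})(e^{i\kappa S}a)=O\big(|\kappa|^{2m}\varrho^3+|\kappa|^{2m-1}\varrho+|\kappa|^{2m-2}\big).
\end{equation}
That is, the eikonal equation holds to second order on the arc, and the first transport equation holds on the arc.

Choose $0<\sigma<T/4$ with $x([0,\sigma])\subset F$ and $x([T-3\sigma,T])\subset E$. Take $\chi\in C_c^\infty(0,T)$ equal to $1$ on $[\sigma,T-\sigma]$. Take a cutoff $\chi_1$ equal to $1$ near $x([0,T])$ and supported in a thin neighbourhood of it. For $\kappa=k+ih$, with $h\ge1$ fixed and $k\to\infty$, set
$$
u=k^{\frac{n-1}4}e^{i\kappa S}a\,\chi(\Re S)\chi_1 .
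$$
We have $|e^{i\kappa S}|=e^{-k\Im S-h\Re S}$, and $k^{(n-1)/4}\varrho^je^{-k\Im S}$ has $L^2$ norm $O(k^{-j/2})$ on this neighbourhood. Hence \eqref{beam} gives
$$
\kappa^{1-2m}(H_0-\kappa^{2m})u=f_0+f_1+f_2 .
$$
Here $f_0$ and $f_1$ are the leading terms containing $\chi'(\Re S)$, supported where $\Re S\le\sigma$ and where $\Re S\ge T-\sigma$ respectively. If the neighbourhood is thin enough, $f_0$ is supported in $F$, and with constants independent of $h$,
\begin{equation}\label{fs}
\|f_0\|\le C,\quad\|f_1\|\le Ce^{-h(T-\sigma)},\quad\|f_2\|\le Ck^{-\frac12},\quad\|1_Eu\|\ge ce^{-h(T-2\sigma)}.
\end{equation}
The last inequality comes from the part $T-3\sigma\le\Re S\le T-2\sigma$ of the beam.

\textbf{Step 3.} The potential is negligible. Let $U=k^{(n-1)/4}e^{-k\Im S}\chi(\Re S)\chi_1$. Then $|u|\le C|U|$. Since $|\nabla\Im S|\le C\varrho$, we have $\|U\|_{W^m}\le Ck^{m/2}$. By \eqref{form}, $\||V|^{1/2}u\|\le Ck^{m/2}$. By \eqref{form} again and the spectral theorem,
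$$
\|(H+k^{2m})^{-\frac12}|V|^{\frac12}\|=o(1),\qquad\|G(\kappa^{2m})(H+k^{2m})^{\frac12}\|\le Ck^{1-m}.
$$
Thus $\|G(\kappa^{2m})Vu\|=o(k^{1-m/2})$, which tends to $0$ because $m\ge2$. Now
$$
u=\kappa^{2m-1}G(\kappa^{2m})(f_0+f_1+f_2)+G(\kappa^{2m})Vu .
$$
Multiply by $1_E$, use \eqref{triv}, \eqref{PL} and \eqref{fs}, and let $k\to\infty$. We obtain
$$
ce^{-h(T-2\sigma)}\le Ce^{-hT_1}+Ce^{-h(T-\sigma)},
$$
which is false for large $h$. \qed

\section{Fourth order examples}\label{s5}
Let $m=n=2$ and $A_b(\xi)=\xi_1^4+2b\xi_1^2\xi_2^2+\xi_2^4$ with $b>-1$. Writing $X=\xi_1^2$ and $Y=\xi_2^2$, we have
\begin{equation}\label{XY}
\Re A_b(\xi+ie_1)=X^2-6X+1+2b(X-1)Y+Y^2 .
\end{equation}
Denote the minimum of \eqref{XY} by $-\Lambda_b$. Let $\ell(b,\tau)$ be the least $s>0$ for which $A_b(\xi+ise_1)=-1+i\tau$ has a real solution $\xi$. The set $\Omega_{-1+i\tau}$ is convex and symmetric in each coordinate. Hence
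\begin{equation}\label{ell}
L_{-1+i\tau}(e_1)=\ell(b,\tau),\qquad L_{-1+i\tau}(v)\ge\ell(b,\tau)|v_1| .
\end{equation}
By homogeneity $\ell(b,\tau)\ge\Lambda_b^{-1/4}$. Equality holds exactly when $-1+i\tau=A_b(\xi+ie_1)/\Lambda_b$ for a minimizer $\xi$ of \eqref{XY}.

\medskip\noindent\textbf{\emph{The proof of Theorem \ref{T4}.}}

\textbf{(i)} Here $b=-1/2$. The minimum of \eqref{XY} is $-28/3$, attained at the four points with $X=11/3$, $Y=4/3$. So $\delta(e_1,0)=(28/3)^{-1/4}$. At these points $\partial_2A_b(\xi+ie_1)=-4i\xi_1\xi_2$. Take a real $\chi\in C_c^\infty(\R^2)$ equal to $1$ near them, and put
$$
\zeta_\eps(\xi)=\big(\xi_1+i,\ \xi_2+i\eps\xi_1\xi_2\chi(\xi)\big).
$$
At the four minimizers, the derivative of $\Re A_b(\zeta_\eps(\xi))$ at $\eps=0$ is $4XY>0$. Hence, for a small fixed $\eps>0$, we have $\Re A_b(\zeta_\eps)\ge-\Lambda'$ on $\R^2$ with $0<\Lambda'<28/3$.

For $V=0$, $K(t,x,y)=(2\pi)^{-2}\int e^{i(x-y)\cdot\zeta-tA_b(\zeta)}d\zeta$. By Cauchy's theorem, first in $\zeta_1$ and then in $\zeta_2$, we may integrate over $\zeta=\lambda\zeta_\eps(\xi)$. For $t\lambda^4\ge1$ this gives
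$$
|K(t,x,y)|\le C\lambda^2\exp\{\Lambda't\lambda^4-\lambda(x_1-y_1)+C\lambda|x_2-y_2|\}.
$$
By \eqref{leg}, sufficiently small balls $E\ni e_1$ and $F\ni0$ satisfy
$$
\Rate(E,F)<-c_2\delta(e_1,0)^q\le-c_2\delta(E,F)^q .
$$
The second assertion now follows from Theorem \ref{T2}.

\textbf{(ii)} For $b=1$, \eqref{XY} equals $(X+Y-3)^2+4Y-8$. So $\Lambda_1=8$, and $\ell(1,\cdot)$ is minimal only at $\tau=\pm\sqrt3$.

For $b=4$, \eqref{XY} is at least $-8$ when $X\ge1$, and at least $-15+26X-15X^2$ when $X\le1$. So $\Lambda_4=15$, attained only at $X=0$, $Y=4$, where $A_4(\xi+ie_1)$ is real. Thus $\ell(4,\cdot)$ is minimal only at $\tau=0$. Consequently
$$
\ell_*:=\min_\tau\big(\ell(1,\tau)+\ell(4,\tau)\big)>8^{-1/4}+15^{-1/4}.
$$
Let $H_0=D_1^4+2D_1D_2\,b(x_1)D_1D_2+D_2^4$, where $b$ is smooth and increases from $1$ on $x_1\le-1$ to $4$ on $x_1\ge1$. By \eqref{ell}, the $d_{-1+i\tau}$-distance between two points of the $x_1$-axis is the integral of $\ell(b(x_1),\tau)$ between them. As $N\to\infty$,
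\begin{align*}
\delta(-Ne_1,Ne_1)&=N\ell_*+O(1),\\
\delta(-Ne_1,0)+\delta(0,Ne_1)&=N(8^{-1/4}+15^{-1/4})+O(1).
\end{align*}
So the triangle inequality fails for large $N$.

\textbf{(iii)} For a small bounded real function $b(x_2)$, consider the coercive form
$$
\int|\Delta u|^2+2b(x_2)\big(|\partial_1\partial_2u|^2-\Re\,\partial_1^2u\,\overline{\partial_2^2u}\big)\,dx .
$$
Its symbol is $|\xi|^4$, so $c_2\delta^q=\varsigma_2|x-y|^q$ and $b_2=8$. If $b$ is smooth, integration by parts shows that the operator is $\Delta^2+b''(x_2)D_1^2$.

Let $H^{\rm per}$ correspond to $b=\gamma\cos x_2$, and let $\zeta=\sqrt3+i$. On functions $u=e^{i\zeta x_1}v(x_2)$ with $v$ $2\pi$-periodic, $H^{\rm per}$ acts as $(\zeta^2+D_2^2)^2-\gamma\zeta^2\cos x_2$. For $\gamma=0$ the eigenvalue $\zeta^4=-8+8\sqrt3\,i$ is simple. Second order perturbation theory gives an eigenvalue
$$
\nu=\zeta^4-\frac{\gamma^2\zeta^4}{2(1+2\zeta^2)}+O(\gamma^3),\qquad\Re\nu=-8-\frac{28}{73}\gamma^2+O(\gamma^3).
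$$
Fix a small $\gamma>0$ with $\Re\nu<-8$, and let $u$ be the corresponding solution.

Let $H_0$ correspond to $b=\gamma\cos(1/x_2)$, and suppose that its kernel satisfies \eqref{upper} for every $\eps$. Substitute $x=(0,s_j)+s_j^2w$ and $t=s_j^8t'$, where $s_j=1/(2\pi j)$. The rescaled coefficients converge locally uniformly to those of $H^{\rm per}$, and the forms are uniformly coercive. So the semigroups converge strongly. The term $Ct$ disappears in the limit, and
$$
|K^{\rm per}(t,x,y)|\le C_\eps t^{-1/2}\exp\{-(\varsigma_2-\eps)|x-y|^{4/3}t^{-1/3}\},\qquad t>0 .
$$
Apply Duhamel's formula to smooth truncations of $u$ and use this bound to remove the truncation. We get $e^{-t\nu}u(x)=\int K^{\rm per}(t,x,y)u(y)dy$. Since $|u(y)|\le Ce^{-y_1}$ and
$$
\sup_{r>0}\,(r-\varsigma_2r^{4/3}t^{-1/3})=8t,
$$
it follows that $e^{-t\Re\nu}\le C_{\eps'}e^{(8+\eps')t}$ for all $t,\eps'>0$. This contradicts $\Re\nu<-8$. \qed

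\appendix
\section{A short time kernel estimate}
The following perturbation argument is standard; compare \cite{DH,DDY}.

\begin{prop}\label{rough}
For every $N>0$ there are $C$ and $\lambda_0$ such that, for $\lambda\ge\lambda_0$ and $s=\lambda^{-2m}$, the operator $e^{-sH}$ has a continuous kernel with $|K(s,x,y)|\le C\lambda^ne^{-N\lambda|x-y|}$.
\end{prop}
\begin{proof}
Auscher and Qafsaoui \cite{AQ} proved that, for bounded uniformly continuous coefficients satisfying G\aa rding's inequality, $e^{-\sigma H_0}$ has a continuous kernel with
$$
|K_0(\sigma,x,y)|\le C\sigma^{-\frac n{2m}}\exp\{-c|x-y|^q\sigma^{1-q}\},\qquad0<\sigma\le1 .
$$
Put $g_\sigma(x)=\sigma^{-n/2m}\exp(-|x|\sigma^{-1/2m})$. Since $q>1$, for $\sigma\le s\le1$ we have
$$
|K_0(\sigma,x,y)|e^{N\lambda|x-y|}\le C_Ng_\sigma(x-y).
$$
The integral $\int_0^sg_\sigma(x)d\sigma$ is at most $Ce^{-\lambda|x|/2}$ times $|x|^{2m-n}$, $1+\log^+(1/(\lambda|x|))$ or $\lambda^{n-2m}$, according as $n>2m$, $n=2m$ or $n<2m$. Covering $\R^n$ by balls of radius $1/\lambda$ and using the Kato condition, we get
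$$
\beta(s):=\sup_x\int_0^s\!\!\int g_\sigma(x-z)|V(z)|\,dz\,d\sigma\to0\qquad(s\to0).
$$
The $j$th term of the Dyson series is $(-1)^j$ times the integral of
$$
K_0(\sigma_0,x,z_1)V(z_1)K_0(\sigma_1,z_1,z_2)\cdots V(z_j)K_0(\sigma_j,z_j,y)
$$
over $z_1,\dots,z_j$ and $\sigma_0+\dots+\sigma_j=s$. Split the simplex according to which $\sigma_i$ is largest, and bound that $g_{\sigma_i}$ by $((j+1)/s)^{n/2m}$. Each remaining factor, integrated with one copy of $|V|$, contributes at most $\beta(s)$. So the term is bounded by
$$
C_N^{j+1}(j+1)^{1+\frac n{2m}}\beta(s)^j\lambda^ne^{-N\lambda|x-y|},
$$
and the series converges uniformly once $C_N\beta(s)\le1/2$.

The sum is the kernel of $e^{-sH}$. This is clear for bounded $V$. In general we truncate $V$, and use dominated convergence together with the strong resolvent convergence that follows from \eqref{form}.

Finally, each term is continuous in $(x,y)$. For small $\sigma$, the part where $\min\{\sigma_0,\sigma_j\}<\sigma$ is uniformly $O(\beta(\sigma))$, and the rest is continuous by dominated convergence.
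\end{proof}

\end{document}
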